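\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\ITE}{\mathit{ITE}}
\newcommand{\sel}{\mathit{sel}}
\newcommand{\true}{\mathbf{true}}
\newcommand{\false}{\mathbf{false}}
\newcommand{\Bell}{\mathrm{Bell}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{Positive Equality with Optimal Sets of Interpretations\\ and Optimal Domain Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bryant, German, and Velev showed that a formula in the logic of equality with uninterpreted functions is valid if it holds in all maximally diverse interpretations. Their restriction concerns only the function symbols that are never compared negatively. The $N$ applications of the other symbols still range over a space of $N!$ assignments.

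We determine how far this can be improved. Given the terms of a formula and its negative comparisons, we identify the smallest set of interpretations that decides validity. We then give a polynomial-time translation that keeps a domain variable only for each of the $n$ terms that are themselves compared negatively.

Our main result is that each of these variables needs a fixed range of only $(1+o(1))\,n/\ln n$ values. We construct such ranges in deterministic polynomial time and prove that they are optimal, including the leading constant. The smallest state space that fixed ranges can achieve for all formulas is therefore $((1+o(1))\,n/\ln n)^n$ rather than $n!$.
\end{abstract}

\section{Introduction}

Burch and Dill \cite{BD} introduced the logic of equality with uninterpreted functions (EUF) to processor verification as a way to hide the details of a data path. A standard way to decide this logic is to replace function applications by variables \cite{Ack}, give each variable a finite range, and encode the result in propositional logic. The number of Boolean variables is then governed by how many domain variables remain and by the sizes of their ranges.

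Bryant, German, and Velev \cite{BGV} reduced the first quantity. They call a symbol a p-function symbol if none of its applications is compared in a negative equation. Their central theorem says that one need only consider \emph{maximally diverse} interpretations, where an application of such a symbol equals another application only through functional consistency. These applications can be given fixed values. The other $N$ applications receive ranges of sizes $1,2,\ldots,N$.

A single negative application is enough to exclude a symbol from this analysis. Lahiri, Bryant, Goel, and Talupur \cite{LBGT} removed this restriction by classifying terms instead of symbols. Their translation depends on an ordering of the terms, however. It cannot always fix the values of all positive terms, and choosing the best ordering is NP-hard.

Pnueli, Rodeh, Strichman, and Siegel \cite{PRSS} addressed the second quantity. They compute ranges from the graph of equations in a formula. Rodeh and Strichman \cite{RS} refined this method for uninterpreted functions and improved on \cite{BGV}. Pnueli, Rodeh, and Strichman \cite{PRS} studied more flexible allocations and gave a counting lower bound. These methods do well on sparse graphs. For arbitrary formulas on $n$ variables, the best bound we know of on the product of the range sizes is still $n!$, which was conjectured in \cite{PRSS} to be necessary.\footnote{This conjecture and the details of \cite{LBGT} are reported from memory. No proof below depends on them.} Counting gives only the Bell number $\Bell(n)$ as a lower bound, and the ratio of the two bounds is $((1+o(1))\ln n)^n$.

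In this paper we settle both quantities. We show that validity is decided by a subset of the maximally diverse interpretations, which we call \emph{free}, and that none of them can be omitted. They can be encoded with one domain variable for each of the $n\le N$ negative terms, whatever the nesting of the terms. We then show that the optimal range size for these variables is
\[
\frac{n}{\ln n+O(\ln\ln n)} .
\]
This holds whether one minimizes the largest range or the geometric mean of the range sizes. The optimal state space is thus smaller than $n!$ by a factor of $((1+o(1))\ln n/e)^n$, and larger than $\Bell(n)$ by a factor of $(e+o(1))^n$. A deterministic polynomial-time algorithm attains the leading constant.

The results on free interpretations are elementary, and use the term models familiar from congruence closure \cite{NO}. Most of the work lies in the bounds on ranges. A related covering problem, for classes of size two, has been studied for switching networks \cite{MW}. Our deterministic construction adapts the analysis of Trevisan's extractor \cite{Tre}.

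The paper proceeds as follows. We first recall the logic and its polarity structure. We then characterize the interpretations that must be considered, and use them to eliminate function applications. Next we construct the ranges and prove the matching lower bound. Finally, we combine these results into a reduction to propositional logic.

\section{Polarity in the Logic of Uninterpreted Functions}

We use the syntax and semantics of \cite{BGV}. A \emph{term} is an application $f(T_1,\ldots,T_k)$ or has the form $\ITE(G,T_1,T_2)$, where $G$ is a formula. Domain variables are applications with $k=0$. Formulas are built with $\neg,\land,\lor$ from $\true$, $\false$, equations, and predicate applications, which include propositional variables. We write $I[T]$ for the value of $T$ under interpretation $I$, and similarly for formulas. A formula is \emph{universally valid} if it is true under every interpretation. Expressions are represented with shared subexpressions.

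Fix a formula $F$ in which negation is applied only to equations and predicate applications. Every formula can be put in this form in linear time. Let $\T$ be the set of function applications in $F$, and let $m$ be the number of predicate applications.

A \emph{control formula} is a subformula having an occurrence inside a negation or inside the first argument of an $\ITE$. An equation is \emph{negative} if it is a control formula. An application is its own only \emph{leaf}, and the leaves of $\ITE(G,T_1,T_2)$ are those of $T_1$ and $T_2$.

For each negative equation $T_1=T_2$, we call the leaves of $T_1$ and $T_2$ \emph{negative terms}. A pair consisting of a leaf of $T_1$ and a different leaf of $T_2$ is a \emph{link}. We let $n$ be the number of negative terms. The \emph{skeleton} of $F$ consists of its function and predicate applications, its negative terms, and its links.

A \emph{p-function symbol} is a function symbol with no negative application. An interpretation is \emph{maximally diverse} if an application of such a symbol $f$ shares its value only with those members of $\T$ that apply $f$ to equal argument values. Theorem~2 of \cite{BGV} states that $F$ is universally valid if and only if it is true in all maximally diverse interpretations.

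Our running example is
\[
F_{\rm eg}\;=\;\neg(f(f(x))=x)\;\lor\;\neg(f(f(f(x)))=x)\;\lor\;f(x)=x .
\]
Write $S_i$ for $f^i(x)$. The negative terms are $S_0,S_2,S_3$, and the links are $\{S_0,S_2\}$ and $\{S_0,S_3\}$. There is no p-function symbol, so every interpretation is maximally diverse.

\section{Free Interpretations}

\subsection{Patterns and Their Closures}

A \emph{pattern} $\pi=(E,\beta)$ consists of a set $E$ of links and a truth value $\beta(P)$ for each predicate application $P$. The pattern of an interpretation records which links join terms of equal value and which predicate applications are true.

By mutual recursion, a pattern gives a truth value to each control formula and selects a leaf $\sel(T)$ of each term $T$. An application selects itself. An $\ITE$ selects the leaf of the branch chosen by its control. A predicate application $P$ has value $\beta(P)$. A negative equation is true when the two selected leaves are identical or form a link in $E$. The connectives have their usual meaning.

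The \emph{closure} $\sim$ of $\pi$ is the least equivalence relation on $\T$ that contains $E$ and obeys the following rule for applications in $\T$:
\begin{equation}\label{rule}
\sel(T_l)\sim\sel(T'_l)\text{ for all }l
\quad\Longrightarrow\quad
f(T_1,\ldots,T_k)\sim f(T'_1,\ldots,T'_k).
\end{equation}
The pattern is \emph{consistent} if two conditions hold:
\begin{enumerate}
\item[(C1)] Every link $\{S,S'\}$ with $S\sim S'$ belongs to $E$.
\item[(C2)] Two applications of one predicate symbol have the same value under $\beta$ whenever their corresponding arguments select equivalent leaves.
\end{enumerate}
An interpretation is \emph{free} if two members of $\T$ have equal values exactly when they are equivalent in the closure of its pattern.

Interpretations partition the four terms of $F_{\rm eg}$ in seven different ways. Only four of these come from free interpretations:
\begin{center}
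\begin{tabular}{|l|l|}
\hline
Links in $E$ & Classes of $\sim$\\
\hline
none & $\{S_0\},\{S_1\},\{S_2\},\{S_3\}$\\
$\{S_0,S_2\}$ & $\{S_0,S_2\},\{S_1,S_3\}$\\
$\{S_0,S_3\}$ & $\{S_0,S_3\},\{S_1\},\{S_2\}$\\
both & $\{S_0,S_1,S_2,S_3\}$\\
\hline
\end{tabular}
\end{center}
The last row shows why we cannot simply give the positive term $S_1$ a fresh constant.

\begin{theorem}\label{free}
Each consistent pattern $\pi$ is the pattern of a free interpretation $I_\pi$, and the following hold.
\begin{enumerate}
\item[(a)] $F$ is universally valid if and only if it is true under every $I_\pi$.
\item[(b)] Every $I_\pi$ is maximally diverse, and there are at most $2^m\Bell(n)$ consistent patterns.
\item[(c)] For each consistent $\pi$, some formula with the same skeleton as $F$ is false exactly under the free interpretations with pattern $\pi$.
\end{enumerate}
\end{theorem}

By (c), no smaller set of interpretations decides all formulas with a given skeleton. The proof uses two lemmas.

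\begin{lemma}\label{sound}
Let $I$ have pattern $\pi$. Then $I[T]=I[\sel(T)]$ for every term $T$, and every control formula has the value given by $\pi$. Moreover, $S\sim S'$ implies $I[S]=I[S']$, and $\pi$ is consistent.
\end{lemma}
\begin{proof}
The first two claims follow by structural induction. Equality under $I$ is therefore an equivalence relation on $\T$ that contains $E$ and obeys (\ref{rule}). Hence it contains $\sim$, and this gives (C1) and (C2).
\end{proof}

\begin{lemma}\label{model}
Every consistent pattern $\pi$ is the pattern of a free interpretation $I_\pi$.
\end{lemma}
\begin{proof}
Take the classes $[S]$ of $\sim$ as the domain, or a single point if $\T$ is empty. For each $S=f(T_1,\ldots,T_k)$ in $\T$, let $f$ map $([\sel(T_1)],\ldots,[\sel(T_k)])$ to $[S]$. This is well defined by (\ref{rule}). Define the predicates from $\beta$ in the same way, using (C2). Choose all other values arbitrarily.

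A simultaneous structural induction shows that each term $T$ has value $[\sel(T)]$, and that predicate applications and control formulas have the values given by $\pi$. The step for a negative equation uses (C1). In particular, each $S\in\T$ has value $[S]$. By (C1) the pattern of $I_\pi$ is $\pi$, and so $I_\pi$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
(a) Let $I$ be any interpretation, with pattern $\pi$. By Lemma~\ref{sound}, $I$ and $I_\pi$ agree on control formulas and predicate applications, and every equation of $F$ that is true under $I_\pi$ is true under $I$. Formula $F$ is built with $\land$ and $\lor$ from constants, equations, predicate applications, and negated control formulas. Hence $I_\pi[F]$ implies $I[F]$.

(b) Equivalent terms are joined by a chain of steps, each a link or an instance of (\ref{rule}). No application of a p-function symbol belongs to a link. A chain starting at one therefore uses only (\ref{rule}), and preserves both the symbol and the argument values. For the count, (C1) shows that $E$ is determined by the partition that $\sim$ induces on the negative terms.

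(c) Consider
\[
(F\land\false)\;\lor\bigvee_{\{S,S'\}\in E}\neg(S=S')\;\lor\bigvee_{S\not\sim S'}S=S'
\;\lor\bigvee_{\beta(P)=\true}\neg P\;\lor\bigvee_{\beta(P)=\false}P .
\]
This formula has the same skeleton as $F$. It is false exactly when the links in $E$ hold, inequivalent terms differ, and the predicate applications agree with $\beta$. By (C1) and Lemma~\ref{sound}, this says that the interpretation has pattern $\pi$ and is free.
\end{proof}

\subsection{Eliminating Function Applications}

Write $[n]=\{1,\ldots,n\}$. A \emph{range allocation} is a list of finite sets $R_1,\ldots,R_n$. It is \emph{adequate} if for every partition of $[n]$ we can choose $u_v\in R_v$ so that $u_v=u_{v'}$ exactly when $v$ and $v'$ are in the same block.

Each partition is the only counterexample to some equality formula. Adequacy is therefore necessary and sufficient for the ranges to decide all equality formulas on $n$ variables.

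\begin{theorem}\label{elim}
In polynomial time we can translate $F$ into a formula $F^\circ$ whose only symbols are $n$ domain variables $u_1,\ldots,u_n$ and $m$ propositional variables. For any adequate allocation, $F$ is universally valid if and only if $F^\circ$ is true for all assignments with $u_v\in R_v$ for each $v$.
\end{theorem}
\begin{proof}
Introduce a domain variable $u_S$ for each negative term $S$ and a propositional variable $a_P$ for each predicate application $P$. An assignment defines a pattern $\pi$, with $\beta(P)=a_P$ and with $E$ the set of links for which $u_S=u_{S'}$. We construct $F^\circ$ to be true exactly when $\pi$ is inconsistent or $I_\pi[F]=\true$.

The recursion defining $\sel$ gives formulas $s_{T,S}$ expressing $\sel(T)=S$, of polynomial total size. Given formulas $c_{S,S'}$ that represent a relation on $\T$, write
\[
c[T,T']=\bigvee_{S,S'\in\T}s_{T,S}\land s_{T',S'}\land c_{S,S'} .
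\]
Let $c^0_{S,S'}$ be $\true$ for identical terms, $u_S=u_{S'}$ for links, and $\false$ otherwise. Define
\[
c^{i+1}_{S,S'}=\bigvee_{S''\in\T}\bigl(c^i_{S,S''}\land c^i_{S'',S'}\bigr)\;\lor\;\bigwedge_l c^i[T_l,T'_l].
\]
The last disjunct is present only when $S=f(T_1,\ldots,T_k)$ and $S'=f(T'_1,\ldots,T'_k)$ for a common symbol $f$.

These relations are reflexive, symmetric, increasing, and contained in $\sim$. When two consecutive ones agree, they equal $\sim$. Thus $c=c^{|\T|^2}$ represents $\sim$, and (C1) and (C2) become formulas of polynomial size. To express $I_\pi[F]$, replace each outermost equation $T=T'$ of $F$ by $c[T,T']$ and each outermost predicate application $P$ by $a_P$. This completes the construction.

By (C1), a consistent pattern arises from any assignment that agrees with $\beta$ and partitions the negative terms as $\sim$ does. An adequate allocation contains such an assignment, so Theorem~\ref{free}(a) applies.
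\end{proof}

\section{Ranges of Optimal Size}

For a value $a$, call $H_a=\{v:a\in R_v\}$ its set of \emph{holders}. An allocation is adequate exactly when the blocks $B$ of any partition can be given distinct values $a$ with $B\subseteq H_a$. The usual allocation $R_v=[v]$ gives each block its least element.

This is wasteful already for $n=7$. Take
\[
R_1=\{1\},\quad R_2=\{1,2\},\quad R_3=\{1,2,3,a_3\},\quad R_v=\{1,2,3,4,a_v\}\ \ (4\le v\le7),
\]
where the $a_v$ are private values. A block with least element $1$ or $2$ takes that value. The remaining singletons take private values. At most two blocks are left, and they take $3$ and $4$ in the order of their least elements. This allocation is adequate and has $5000<7!$ assignments.

In general, large blocks need widely held values, but a partition has few large blocks. Small blocks can be numerous, but sparsely held values suffice for them. Balancing the two gives our main result.

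\begin{theorem}\label{main}
As $n\to\infty$, the following hold.
\begin{enumerate}
\item[(a)] There is an adequate allocation in which every range has size at most $n/(\ln n-O(\ln\ln n))$.
\item[(b)] An adequate allocation in which every range has size at most
\[
\bigl(1+O((\ln n)^{-1/20})\bigr)\,n/\ln n
\]
can be computed deterministically in time polynomial in $n$.
\item[(c)] Every adequate allocation satisfies
\[
\Bigl(\prod_{v=1}^n|R_v|\Bigr)^{1/n}\ \ge\ \frac{n}{\ln n+O(\ln\ln n)} .
\]
\end{enumerate}
\end{theorem}

Throughout this section $n$ is sufficiently large, $\lambda=\ln n$, and all implied constants are absolute.

\subsection{Assembling Ranges from Sieves}

Put $L=\lceil n/\lambda^2\rceil$ and $s=\lceil n/\lambda^4\rceil$, and let $1/\lambda\le\eps\le2\lambda^{-1/20}$. A \emph{$(k,p)$-sieve} is a list of $M\ge1$ subsets of $[n]$, with repetitions allowed, such that:
\begin{enumerate}
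\item[(S1)] Each $v\in[n]$ lies in at most $pM$ members of the list.
\item[(S2)] For every family of $s$ disjoint nonempty sets of size at most $k$, at least $(1-\eps)M$ members of the list contain a set of the family.
\end{enumerate}

\begin{lemma}\label{assemble}
Suppose that for each integer $k$ with $\eps\lambda\le k\le\lambda/\eps$ we have a $(k,p_k)$-sieve of length at most $\eps L$, where
\begin{equation}\label{density}
p_k\le\exp\bigl(-(1-O(\eps))\lambda/k\bigr)+O(\eps/\lambda).
\end{equation}
From these sieves we can compute in polynomial time an adequate allocation with all ranges of size at most $(1+O(\eps))\,n/\lambda$.
\end{lemma}
\begin{proof}
Let $i_0=\lceil\eps n/(\lambda L)\rceil$. For each integer $i$ with $i_0\le i\le\lambda^2$, put
\[
k_i=\max\{\lfloor n/(iL)\rfloor,\lceil\eps\lambda\rceil\}.
\]
This lies between $\eps\lambda$ and $\lambda/\eps$. Form \emph{layer} $i$ by repeating the sieve for $k_i$ until its length first reaches $L/(1-\eps)$. The layer is again a sieve, and has length $(1+O(\eps))L$. Each member of each layer becomes the set of holders of a new value. We also add $i_0L+\lceil\lambda^2\rceil s=O(\eps n/\lambda)$ \emph{common} values, held by every variable.

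Given a partition, sort its blocks by decreasing size and cut the list into batches numbered $0,1,\ldots$. Each batch has $L$ blocks, except possibly the last. No batch number exceeds $\lambda^2$, and a block in batch $i\ge1$ has size at most $n/(iL)$.

For $i\ge i_0$, take a maximal matching of the blocks in batch $i$ to members of layer $i$ that contain them. Suppose $s$ blocks remain unmatched. By (S2), at least $L$ members of the layer contain an unmatched block, and by maximality all these members are matched. This is impossible, since fewer than $L$ blocks are matched. So fewer than $s$ blocks of the batch remain. These blocks, and the batches below $i_0$, receive common values. The allocation is therefore adequate.

Considering the two cases in the definition of $k_i$, we get
\[
p_{k_i}\le\exp\bigl(-(1-O(\eps))\,iL\lambda/n\bigr)+e^{-1/(3\eps)}+O(\eps/\lambda).
\]
The middle term is $O(\eps/\lambda)$. Since $\sum_{i\ge1}e^{-\theta i}\le1/\theta$ for $\theta>0$, property (S1) bounds every range size by
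\[
O(\eps n/\lambda)+(1+O(\eps))\,L\sum_i p_{k_i}\le(1+O(\eps))\,n/\lambda .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
Take $\eps=(\ln\lambda)/\lambda$ and $M=\lfloor\eps L\rfloor\ge n/\lambda^3$. Given $k$, let
\[
p=(\lambda^{10}/n)^{1/k}=\exp(-(1-10\eps)\lambda/k).
\]
Put each $v$ in each of $M$ sets independently with probability $p$. By Hoeffding's inequality, (S1) holds with density $p+\lambda^{-2}$, except with probability at most $n\exp(-2M/\lambda^4)$.

Fix a family as in (S2) and $\lceil\eps M\rceil$ positions in the list. The sets of the family are disjoint, so the containment events are independent. The probability that none occurs is at most $\exp(-p^ks\eps M)\le\exp(-n\lambda^2)$. There are at most $(s+1)^n\le e^{n\lambda}$ families and $2^M$ sets of positions. Hence (S2) also holds with probability tending to $1$, and Lemma~\ref{assemble} applies.
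\end{proof}

\subsection{A Deterministic Construction}

To keep the leading constant, we need sieves of length below $n$ even when $p^{-k}=n^{1-o(1)}$. A direct second-moment construction needs length at least about $p^{-2k}$. We instead hash each block into small pieces, as in \cite{NSS}, and use second moments only within a piece. The pieces draw their seeds from overlapping parts of one short string, following \cite{NW,Tre,RRV}.

We say that two distributions are \emph{within} $\delta$ if their total variation distance is at most $\delta$. We use the following result.

\begin{proposition}[\cite{NN,AGHP}]\label{gen}
For integers $D\ge4$ and $K\ge1$ there is a map $\{0,1\}^d\to\{0,1\}^D$ with $d=O(K+\log\log D)$, computable in time polynomial in $D$ and $2^K$, such that on a uniform seed any $K$ or fewer output bits are within $2^{-K}$ of uniform.
\end{proposition}

\paragraph{Parameters.}
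Let $z$ be the power of two with $z^{20}\le\lambda<(2z)^{20}$, and set $\eps=1/z$. Fix $k$ with $\eps\lambda\le k\le\lambda/\eps$, and put
\[
t=z^{16},\qquad q=\lfloor n^{(1-\eps)/t}\rfloor,\qquad h=z^2,\qquad
\kappa=\lceil(1+\eps)k/t\rceil+h .
\]
Then $\ln q=\Theta(z^4)$, and $k/t$ is both $\Omega(z^3)$ and $O(z^5)$. Hence $\kappa=(1+O(\eps))k/t$. Let $p$ be the least multiple of $2^{-z}$ that is at least $q^{-(1-\eps)/\kappa}$. We have
\begin{equation}\label{pbounds}
p^{-\kappa}\le q^{1-\eps},\qquad p\le\exp\bigl(-(1-O(\eps))\lambda/k\bigr)+2^{-z}.
\end{equation}

Apply Proposition~\ref{gen} with $K=z^7$, and write $\gamma=2^{-K}$. With seeds of a common length $d=O(z^7)$ we obtain two objects.
\begin{itemize}
\item A seed $x$ gives a map $\chi_x\colon[n]\to[t]$, using $\log_2t$ bits for each argument. Any $h$ of its values are within $\gamma$ of independent and uniform.
\item A seed $y$ gives sets $Y_{y,a}\subseteq[n]$ for $a\in[q]$, using $z$ bits to decide each membership. Any $2\kappa$ of the events $v\in Y_{y,a}$ are within $\gamma$ of independent events of probability $p$.
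\end{itemize}

In the field $\mathbb F$ with $z^9$ elements, choose a set $\Xi$ of $d$ elements and a set of $z^7$ slopes. Let $\ell_1,\ldots,\ell_t$ be the lines $\{(\xi,\alpha\xi+\alpha'):\xi\in\Xi\}$, where $\alpha$ is one of the slopes and $\alpha'\in\mathbb F$. They lie in $U=\Xi\times\mathbb F$, which has size $O(z^{16})$. Two lines share at most one point, and each line meets at most $dz^7=O(z^{14})$ others. So for every $j$,
\begin{equation}\label{design}
\sum_{i\ne j}2^{|\ell_i\cap\ell_j|}\le(1+O(\eps^2))\,t .
\end{equation}
For $\sigma\in\{0,1\}^U$, let $\sigma_j\in\{0,1\}^d$ be its restriction to $\ell_j$.

\paragraph{The sieve.}
For each seed $x$, string $\sigma$, and vector $\mathbf a\in[q]^t$, the list has the member
\[
H(x,\sigma,\mathbf a)=\{v\in[n]: v\in Y_{\sigma_j,a_j}\text{ for }j=\chi_x(v)\}.
\]
Since $\eps\lambda\ge z^{19}$, its length is
\[
2^{d+|U|}q^t\le e^{O(z^{16})}n^{1-\eps}\le n^{1-\eps/2}\le\eps L .
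\]
The list can be computed in polynomial time. Each $v$ lies in at most a fraction $p+\gamma$ of its members, and this density satisfies (\ref{density}) by (\ref{pbounds}). It remains to prove (S2).

We first analyze one piece. For $C\subseteq[n]$, let $N_y(C)=\{a\in[q]:C\subseteq Y_{y,a}\}$. A \emph{random choice} for $(C,y)$ is a uniform element of $N_y(C)$, or of $[q]$ if $N_y(C)$ is empty. Put
\[
\eta=2q^{-\eps/2}=e^{-\Omega(z^3)}.
\]
The next lemma is a variant of the leftover hash lemma \cite{ILL}.

\begin{lemma}\label{piece}
Let $C_1,\ldots,C_r$ be disjoint, possibly empty, sets of size at most $\kappa$. Draw $i$ from a distribution $w$, draw $y$ uniformly and independently, and let $A$ be a random choice for $(C_i,y)$. Then $N_y(C_i)$ is empty with probability at most $\eta$, and $(y,A)$ is within $\eta+\sqrt{q\max_iw_i}$ of uniform.
\end{lemma}
\begin{proof}
Let $X_i(y,a)$ equal $p^{-|C_i|}$ if $C_i\subseteq Y_{y,a}$, and $0$ otherwise. If the membership events were fully independent, the variables $X_i(\cdot,a)$ for distinct pairs $(i,a)$ would be independent, with mean $1$ and variance at most $q^{1-\eps}$.

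A product $(X_i(y,a)-1)(X_{i'}(y,a')-1)$ depends on at most $2\kappa$ events and has absolute value at most $q^2$. Its actual expectation therefore differs from the independent one by at most $2\gamma q^2\le q^{-\eps}$. Writing $Z_i(y)=\E_aX_i(y,a)$, with $a$ uniform, and expanding the squares gives
\[
\E_y(Z_i-1)^2\le2q^{-\eps},\qquad
\E_{y,a}\Bigl(\sum_iw_iX_i-1\Bigr)^2\le q\max_iw_i+q^{-\eps}.
\]
When $N_y(C_i)$ is empty we have $Z_i=0$, so the first bound proves the first claim.

Let $f_i(y,a)=q\Pr(A=a\mid i,y)$. Whether or not $N_y(C_i)$ is empty, $X_i=Z_if_i$. Hence $\E_a|f_i-X_i|=|1-Z_i|$. By the triangle and Cauchy--Schwarz inequalities, the distance of $(y,A)$ from uniform is
\[
\tfrac12\,\E_{y,a}\Bigl|\sum_iw_if_i-1\Bigr|
\le\tfrac12\Bigl(\sqrt{2q^{-\eps}}+\sqrt{q\max_iw_i+q^{-\eps}}\Bigr)
\le\eta+\sqrt{q\max_iw_i}.\qedhere
\]
\end{proof}

\begin{lemma}\label{explicit}
The list of sets $H(x,\sigma,\mathbf a)$ satisfies (S2).
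\end{lemma}
\begin{proof}
Fix a family of $s$ disjoint sets of size at most $k$. For a set $B$ in the family, let $B_j=B\cap\chi_x^{-1}(j)$. Call $B$ \emph{balanced} if $|B_j|\le\kappa$ for all $j$. Counting the $h$-element subsets of $B_j$, as in \cite{SSS}, gives
\[
\Pr_x(|B_j|>\kappa)\le\frac{\binom kh(t^{-h}+\gamma)}{\binom\kappa h}
\le2\Bigl(\frac{k/t}{\kappa-h}\Bigr)^h\le2(1+\eps)^{-h}\le2e^{-z/2}.
\]
By Markov's inequality, at least half of the family is balanced for all but a fraction $4te^{-z/2}\le\eps/2$ of the seeds $x$. Fix such a seed, and let $\mathcal B$ be the collection of balanced sets.

Draw $B$ uniformly from $\mathcal B$. Given $B$, make independent random choices $\varphi_j(y)$ for $(B_j,y)$, for all $j\in[t]$ and $y\in\{0,1\}^d$. Draw $\sigma$ uniformly and independently of all this, and put $A_j=\varphi_j(\sigma_j)$. We claim that $(\sigma,A_1,\ldots,A_t)$ is within $2t\eta$ of uniform.

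Fix $j$, and let $\sigma'$ be the part of $\sigma$ outside $\ell_j$. Once $\sigma'$ is known, $\sigma_i$ has only $2^{|\ell_i\cap\ell_j|}$ possible values. Let $W$ record $\varphi_i$ at these values, for all $i<j$. By (\ref{design}), for each $\sigma'$ the number of possible records is at most
\[
q^{(1+O(\eps^2))t}\le n^{1-\eps/2}.
\]
Let $w$ be the distribution of $B$ conditional on $(\sigma',W)$. Since $B$ is independent of $\sigma'$,
\[
\E\max_Bw_B=\E_{\sigma'}\sum_W\max_B\Pr(B,W\mid\sigma')\le\frac{n^{1-\eps/2}}{|\mathcal B|}\le2\lambda^4n^{-\eps/2}\le\frac{\eta^2}{q}.
\]

Conditional on $(\sigma',W)$, the seed $\sigma_j$ is still uniform and independent of $B$. Also, $A_j$ is still a random choice for $(B_j,\sigma_j)$, because $\varphi_j$ is independent of $(\sigma,W)$ given $B$. We may therefore apply Lemma~\ref{piece} to the disjoint sets $B_j$, $B\in\mathcal B$. Averaging over $(\sigma',W)$ with Jensen's inequality shows that replacing $A_j$ by a fresh uniform value changes the distribution of $(\sigma,W,A_j)$ by at most $2\eta$.

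The pair $(\sigma,W)$ determines $A_1,\ldots,A_{j-1}$, so the same bound holds for $(\sigma,A_1,\ldots,A_j)$. Making these replacements for $j=t,t-1,\ldots,1$ proves the claim.

By Lemma~\ref{piece}, all the sets $N_{\sigma_j}(B_j)$ are nonempty with probability at least $1-t\eta$. In that event $B\subseteq H(x,\sigma,(A_1,\ldots,A_t))$. By the claim, $H(x,\sigma,\mathbf a)$ contains a set of the family for all but a fraction $3t\eta\le\eps/2$ of the pairs $(\sigma,\mathbf a)$. Adding the exceptional seeds $x$ gives (S2).
\end{proof}

Theorem~\ref{main}(b) now follows from Lemmas~\ref{assemble} and~\ref{explicit}.

\subsection{The Lower Bound}

Counting partitions falls short of Theorem~\ref{main}(c) by a factor of $e$ per variable. We recover this factor by ranking the values and showing that every sufficiently early rank must be widely held.

Fix an adequate allocation. Number the variables so that the sizes $r_v=|R_v|$ are nondecreasing, and let $\Gamma$ be their geometric mean. We may assume $\Gamma\le n$. Give each value $a$ the weight
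\[
\omega_a=\frac1n\sum_{v\in H_a}\frac1{r_v}.
\]
These weights sum to $1$. Rename the values $1,2,\ldots$ so that $\omega_1\ge\omega_2\ge\cdots$, padding the sequence with zeros. Recall that $L=\lceil n/\lambda^2\rceil$.

\begin{lemma}\label{rank}
There is an absolute constant $C\ge0$ such that, with $\theta=(\lambda+C\ln\lambda)/n$,
\[
\Gamma\omega_j\ge e^{-\theta(j+L)}\qquad\text{for }1\le j\le2n(\ln\lambda)/\lambda .
\]
\end{lemma}
\begin{proof}
Put $b=j+L$ and $k=\lfloor n/b\rfloor-1$. Cut the first $(k+1)b$ variables into consecutive groups $V_1,\ldots,V_{k+1}$ of size $b$. Let $\bar r_i$ be the largest range size in $V_i$.

We first bound $\bar r_1\cdots\bar r_k$. Every partition of $V_1$ must be realized, so $\prod_{v\in V_1}r_v\ge\Bell(b)$. Let $u=\lfloor b/\ln b\rfloor$. Placing $u$ elements in separate blocks and distributing the rest among them gives
\[
\Bell(b)\ge u^{b-u}\ge(u/e)^b\ge\bigl(n/(3\lambda^3)\bigr)^b .
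\]
Since the sizes are sorted, $\bar r_i^{\,b}\le\prod_{v\in V_{i+1}}r_v$. For the same reason, the product of the sizes over all $k+1$ groups is at most $\Gamma^{(k+1)b}$. Therefore
\begin{equation}\label{prod}
\bar r_1\cdots\bar r_k\le3\lambda^3\,\Gamma^{k+1}/n\le3\lambda^3\,\Gamma^k .
\end{equation}

A \emph{transversal} contains one variable from each of $V_1,\ldots,V_k$. Partition these groups into $b$ transversals uniformly at random, and make the other variables singletons. The transversals receive distinct values, so at least $b-j=L$ of them receive a value greater than $j$. By symmetry, a uniform transversal lies in some $H_a$ with $a>j$ with probability at least $L/b\ge\lambda^{-2}$.

For a single value $a$, the probability that a uniform transversal lies in $H_a$ is
\[
\prod_{i=1}^k\frac{|H_a\cap V_i|}{b}
\le\prod_{i=1}^k\Bigl(\frac{\bar r_i}{b}\sum_{v\in H_a\cap V_i}\frac1{r_v}\Bigr)
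\le3\lambda^3\,\Gamma^k\Bigl(\frac{n\omega_a}{kb}\Bigr)^k
\le3e^2\lambda^3(\Gamma\omega_a)^k .
\]
The second step uses (\ref{prod}) and the inequality of arithmetic and geometric means. The third uses $n<(k+2)b$.

Now sum over $a>j$. Since $\sum_{a>j}\omega_a^k\le\omega_j^{k-1}$ and $\Gamma\le n$, we obtain
\[
(\Gamma\omega_j)^{k-1}\ge\frac1{3e^2\lambda^5n}.
\]
Finally, $k-1\ge n/b-3=(1-O((\ln\lambda)/\lambda))\,n/b$. Taking $(k-1)$-th roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(c)]
Sum Lemma~\ref{rank} over $j\le j^*=\lfloor2n(\ln\lambda)/\lambda\rfloor$. We have $\theta L=O(1/\lambda)$ and $e^{-\theta j^*}=O(\lambda^{-2})$. As the weights sum to $1$,
\[
\Gamma\ge e^{-\theta L}\,\frac{1-e^{-\theta j^*}}{e^\theta-1}
=\frac{1-O(1/\lambda)}{\theta}
=\frac{n}{\lambda+O(\ln\lambda)} .\qedhere
\]
\end{proof}

\section{Reduction to Propositional Logic}

\begin{corollary}\label{final}
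Let $F$ be an EUF formula with $n\ge2$ negative terms and $m$ predicate applications. In deterministic polynomial time we can compute $F^\circ$ and ranges of size at most $(1+o(1))\,n/\ln n$ for its $n$ domain variables, such that $F$ is universally valid if and only if $F^\circ$ holds over these ranges. This yields a propositional formula, with shared subformulas, on
\[
m+n(\log_2n-\log_2\ln n)+O(n)
\]
variables that is a tautology if and only if $F$ is universally valid.
\end{corollary}
\begin{proof}
Combine Theorems~\ref{elim} and~\ref{main}(b), using $R_v=[v]$ for small $n$. Encode $u_v$ by $\lceil\log_2|R_v|\rceil$ bits through any map onto $R_v$. Each equation becomes a propositional formula of polynomial size.
\end{proof}

Both bounds are tight when the interpretations are chosen from the skeleton alone. Consider $n$ domain variables with every pair linked, and $m$ propositional variables. By Theorem~\ref{free}(c), ranges that work for this skeleton must be adequate, so Theorem~\ref{main}(c) applies. Any encoding of interpretations for this skeleton, by ranges or otherwise, must represent $2^m\Bell(n)$ of them. Since $\Bell(n)^{1/n}\sim n/(e\ln n)$ \cite{dB}, the number of Boolean variables is optimal up to the term $O(n)$.

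The ranges can also be used without our translation. By Theorem~4 of \cite{BGV}, their nested $\ITE$ translation need only be evaluated with the variables for p-function applications set to distinct fresh values. Its truth then depends only on the propositional variables and on the partition of the other $N$ domain variables. Theorem~\ref{main} thus replaces $N!$ by $((1+o(1))N/\ln N)^N$ with no change to the formula.

\section{Conclusions}

The free interpretations are exactly those that a decision procedure must consider, given the skeleton of a formula. Only the negative terms need domain variables, and the optimal size of their ranges is asymptotic to $n/\ln n$.

Our bounds on ranges concern the worst case. Methods that examine a sparse graph of equations \cite{PRSS,RS} can do better on particular formulas. We have not run experiments. The formula $F^\circ$ is larger than the nested $\ITE$ translation by a polynomial factor, and the deterministic construction helps only for extremely large $n$. It would be useful to find good allocations for moderate $n$, and to determine the second-order term in Theorem~\ref{main}.

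\end{document}
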